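\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\title[Minimal finite models of Moore spaces]{Minimal finite models \\ of simply connected Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $k\ge 2$, we construct finite topological spaces with
$(2+o(1))\sqrt{\log_2 m}$ points that are weakly homotopy equivalent to the
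Moore space $M(\Z/m,k)$. This is optimal, including the constant, for almost
all~$m$. It follows that finite spaces with $n$ points have $2^{(1/4+o(1))n^2}$
weak homotopy types. The construction uses polarization to produce integer
matrices with many minors equal to $\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{finite model} of a space $X$ is a finite topological space that is weakly
homotopy equivalent to~$X$. It is \emph{minimal} if no finite model of $X$ has
fewer points. Every finite CW complex has a finite model~\cite{mccord}, but the
size of a minimal one has been found in very few cases; see~\cite{barmak} for
background. Barmak and Minian~\cite{bm} determined it for spheres, confirming a
conjecture of May, and for graphs. The projective plane requires $13$
points~\cite{adamaszek,co}, and the torus and the Klein bottle
require~$16$~\cite{co}.

Cianci and Ottina~\cite[Open question~7.9]{co} raised the problem for the Moore
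spaces $M(\Z/m,k)=S^k\cup_m e^{k+1}$. They gave models with $4m+2k+3$ points and
asked whether these are minimal. For large $m$ they are not, since face posets of
the triangulations in~\cite{bbb} lead to models with $O(\log m)+2k$ points. We
know of no better bound in the literature, and face posets of simplicial
complexes cannot provide one: by Hadamard's inequality, torsion of order $m$ in
$H_k$ requires $\Omega_k(\log m)$ simplices. There are simplicial complexes with
this torsion on $O_k((\log m)^{1/(k+1)})$ vertices~\cite{newman}, and flag
complexes homotopy equivalent to $M(\Z/m,1)$ on $(\log m)^{1/2+o(1)}$
vertices~\cite{jxll}. However, these need not be order complexes of posets, so
they do not give finite spaces of the same size.

Let $\mu(m,k)$ be the number of points in a minimal finite model of $M(\Z/m,k)$,
and let $\log$ denote the logarithm to base~$2$. We determine $\mu(m,k)$
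asymptotically for every $k\ge2$ and almost all $m$:

\begin{theorem}
\label{main}
Minimal finite models of Moore spaces satisfy the following bounds:
\begin{enumerate}[(a)]
  \item For $k\ge2$, we have $\mu(m,k)\le(2+o(1))\sqrt{\log m}+2k$ as
  $m\to\infty$, uniformly in $k$.
  \item For all $m$ outside a set of density zero, and all $k$, we have
  $\mu(m,k)>2\sqrt{\log m}-4$.
\end{enumerate}
\end{theorem}

Part (a) is proved, with a power saving in the error term, as
Theorem~\ref{upper}, and part (b) as Theorem~\ref{lower}. An exceptional set in
(b) is unavoidable, by Proposition~\ref{exceptions}. Since different $m$ give
different homology groups, we can also count finite spaces up to weak homotopy
equivalence. (Newman~\cite{newman-count} used torsion in the same way to bound
the number of homotopy types of simplicial complexes.)

\begin{corollary}
\label{count}
The number of weak homotopy types of topological spaces with $n$ points is
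$2^{n^2/4+O(n^{2-1/40})}$.
\end{corollary}

For the upper bound, we build a poset in which almost all points lie in two
antichains, each of size about $\sqrt{\log m}$. Almost every point of the lower
antichain stands for a relator in a presentation of an abelian group. Each point
of the upper antichain creates a separate copy of this presentation, containing
the relators that lie below it. Together the copies compute $m$ from its digits.
To reach the constant $2$, each possible comparability between the antichains has
to carry almost one bit of~$m$, and no extra homology may appear. We achieve this
with an integer version of Ar{\i}kan's polarization~\cite{arikan}.

The lower bound is a short counting argument, based on the enumeration of posets
by Kleitman and Rothschild~\cite{kr}. It says nothing about any particular $m$,
which leaves the following question:

\begin{question}
Is $\mu(m,2)=\Omega((\log m)^{2/5})$ for all $m$? By
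Proposition~\ref{exceptions}, no larger exponent is possible.
\end{question}

We use the following results of McCord~\cite{mccord} throughout. A finite space
is homotopy equivalent to its $T_0$ quotient. Finite $T_0$ spaces correspond to
finite posets, and a finite poset $P$ is weakly homotopy equivalent to its
\emph{order complex} $\Delta(P)$, whose simplices are the chains of $P$. Thus
$\mu(m,k)$ is the least size of a poset $P$ with $\Delta(P)\simeq M(\Z/m,k)$.
Homology is taken with integer coefficients.

\section{Upper bound}

The goal of this section is a model of $M(\Z/m,2)$ with $(2+o(1))\sqrt{\log m}$
points. We first turn sufficiently repetitive presentations of abelian groups
into small posets, and then find such a presentation of $\Z/m$. Let
$[n]=\{1,\dots,n\}$. A subset $D$ of a poset is a \emph{down-set} if $x\le y\in D$
implies $x\in D$. The order complex of the down-set
$P_{\le y}=\{x\in P: x\le y\}$ is a cone.

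\begin{lemma}
\label{suspension}
Let $D_0\ne\emptyset$ be a down-set of a finite poset $Q$, and let
$D_1,\dots,D_s$ be down-sets containing~$D_0$. Form $Z$ from disjoint copies of
$\Delta(D_1),\dots,\Delta(D_s)$ by identifying their subcomplexes $\Delta(D_0)$.
Then the suspension $\Sigma Z$ has a finite model with $|Q|+s+2$ points.
\end{lemma}

\begin{proof}
Extend $Q$ to a poset $P$ by adding:
\begin{itemize}
  \item A point $\omega$ above exactly the points of $Q$.
  \item A point $u_0$ above exactly the points of $D_0$.
  \item For each $r\in[s]$, a point $u_r$ above exactly the points of
  $D_r\cup\{u_0\}$.
\end{itemize}
Form $W$ from disjoint copies of the cones $\Delta(P_{\le u_r})$, $r\in[s]$, by
identifying their copies of the cone $\Delta(P_{\le u_0})$. Then $W$ is
contractible and contains $Z$, so $W/Z\simeq\Sigma Z$.

The natural map $W\to\Delta(P)$ sends $Z$ into the cone
$C=\Delta(P_{\le\omega})$. The simplices of $\Delta(P)$ outside $C$ are the chains
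whose largest element is one of $u_0,\dots,u_s$, and these correspond bijectively
to the simplices of $W$ outside~$Z$. Therefore
$W/Z\cong\Delta(P)/C\simeq\Delta(P)$; see \cite[Prop.~0.17]{hatcher}.
\end{proof}

We will apply this to a poset $Q$ in which a single point can impose many
relators, provided that they involve disjoint sets of generators. For simplicial
complexes, vertices are shared among relators in a similar way by
Newman~\cite{newman} and by Frick and Superdock~\cite{fs}.

For a finite set $X$ of generators, a \emph{relator} is a nonzero element of the
free abelian group $\Z^X$ with all coefficients in $\{0,\pm1\}$. Its
\emph{length} is the number of nonzero coefficients.

\begin{definition}
Let $V$ be a finite set of \emph{names}, each with a \emph{width} $q_v\ge1$. The
name $v$ has $q_v^2$ generators $v[i,l]$, for $i,l\in[q_v]$.
\begin{itemize}
  \item A \emph{batch} is a nonempty set of relators in these generators, such
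  that each name occurs at most once in the whole set.
  \item The \emph{shape} of a batch is obtained by replacing every $v[i,l]$ by
  the symbol $v[*,l]$.
  \item The \emph{length} of a batch, or of its shape, is the sum of the lengths
  of its relators.
\end{itemize}
If $q_v=1$, we write $v$ for $v[1,1]$.
\end{definition}

\begin{definition}
\label{system}
A \emph{system with $s$ rounds} consists of a set $V$ of names with widths, each
declared \emph{global} or \emph{local}, and sets of batches
$\B_0,\B_1,\dots,\B_s$. We require that the batches of $\B_0$ use only global
names, and that $\B_r\cap\B_0=\emptyset$ for $r\in[s]$. The \emph{expansion} of
the system is the following presentation of an abelian group:
\begin{itemize}
  \item It has one copy of each global generator, and $s$ copies of each local
  generator.
  \item It has the relators in the batches of $\B_0$. For each $r\in[s]$, it also
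  has the relators in the batches of $\B_r$, written in the global generators and
  the $r$th copies of the local generators.
\end{itemize}
Its \emph{relation map} $\partial$ goes from the free abelian group on these
relators, counted with multiplicity, to the free abelian group on these
generators.
\end{definition}

\begin{lemma}
\label{realize}
Given a system with $s$ rounds, let $\B=\B_0\cup\dots\cup\B_s$. Let $E$ be the sum
of the widths of the names and the lengths of the distinct shapes of batches
in~$\B$. Then there is a poset $P$ with at most
$$s+|\B|+3E+3$$
points, such that $\Delta(P)$ is simply connected,
$H_2(\Delta(P))\cong\operatorname{coker}\partial$,
$H_3(\Delta(P))\cong\ker\partial$, and all other reduced homology groups vanish.
\end{lemma}

\begin{proof}
We define a poset $Q$ in three levels. The lowest level consists of points
$c_{v,l}$ for $v\in V$ and $0\le l\le q_v$. The middle level consists of the
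following points:
\begin{itemize}
  \item For $v\in V$ and $i\in[q_v]$, a point $b_{v,i}$ above
  $c_{v,0},\dots,c_{v,q_v}$. We represent $v[i,l]$ by the path
  $c_{v,0},b_{v,i},c_{v,l}$, and $-v[i,l]$ by the reverse path. The endpoints of
  these paths do not depend on~$i$.
  \item For each shape $\pi$ and each relator of $\pi$, fix a cyclic order of its
  terms. For each term, add a point above the final endpoint of its path and the
  initial endpoint of the next term's path. These two endpoints are distinct.
  \item For each shape $\pi$, choose one name $v$ from each relator of $\pi$, and
  add a single point above all the corresponding $c_{v,0}$.
\end{itemize}
Call the points in the last two items the \emph{connectors} of $\pi$. The top
level consists of:
\begin{itemize}
  \item A point $\tau$ above all $c_{v,l}$ and all connectors.
  \item For each $\beta\in\B$, a point $a_\beta$. It lies above the connectors of
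  the shape of $\beta$, above $b_{v,i}$ whenever some $v[i,l]$ occurs in $\beta$,
  and above everything below these points.
\end{itemize}
Counting these points gives $|Q|\le|\B|+3E+1$.

The order complex $\Gamma_\beta$ of $\{x\in Q:x<a_\beta\}$ is a graph. For each
relator of $\beta$, the paths of its terms and the connectors between them form a
cycle. No name is repeated in $\beta$, so these cycles are disjoint. The rest of
$\Gamma_\beta$ consists of pendant edges at the points $b_{v,i}$, and one vertex
joined to each cycle by one edge. Thus $\Gamma_\beta$ is connected, and the
cycles form a basis of $H_1(\Gamma_\beta)$.

Consider the down-sets
\begin{align*}
  D_0&=Q_{\le\tau}\cup\{b_{v,i}:v\text{ global},\ i\in[q_v]\}
       \cup\{a_\beta:\beta\in\B_0\},\\
  D_r&=D_0\cup\{b_{v,i}:v\text{ local},\ i\in[q_v]\}
       \cup\{a_\beta:\beta\in\B_r\},\qquad r\in[s].
\end{align*}
Let $Z$ be as in Lemma~\ref{suspension}, and obtain $Z'\subseteq Z$ by deleting
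all copies of the vertices $a_\beta$. Then $Z'$ is the cone $\Delta(Q_{\le\tau})$
with one star attached along its leaves for each copy of each $b_{v,i}$. So $Z'$
is homotopy equivalent to a connected graph. After collapsing the cone, the paths
chosen above identify $H_1(Z')$ with the free abelian group on the generators of
the expansion.

We recover $Z$ from $Z'$ by attaching a cone over a copy of $\Gamma_\beta$ for
each pair $(r,\beta)$ with $0\le r\le s$ and $\beta\in\B_r$. Hence $H_*(Z,Z')$ is
concentrated in degree $2$, where it is free on the relators of the expansion.
The edges at connectors lie in the collapsed cone, so the connecting map
$H_2(Z,Z')\to H_1(Z')$ is $\partial$. It follows that $Z$ is connected, with
$H_1(Z)\cong\operatorname{coker}\partial$, $H_2(Z)\cong\ker\partial$, and no
higher homology. The model of $\Sigma Z$ from Lemma~\ref{suspension} has all the
required properties.
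\end{proof}

What remains is algebra. We use the following language for eliminating
generators:

\begin{definition}
Let $X_0\subseteq X$. A list $F$ of relators \emph{defines $X$ over $X_0$} if
$X_0$ and $F$ together form a basis of~$\Z^X$. The \emph{value} of $g\in X$ is
then the unique element of $\Z^{X_0}$ congruent to $g$ modulo the span of~$F$.
\end{definition}

Definitions can be made in succession: if $F$ defines $X$ over $X_0$, and $F'$
defines $X'$ over $X$, then $F$ and $F'$ together define $X'$ over $X_0$.

\begin{lemma}
\label{linear}
Let $w\in\Z^{X_0}$ have coefficients of absolute value at most $2^B$, where
$B\ge1$ and $X_0\ne\emptyset$. There are relators of total length $O(B|X_0|)$ that
define a set $X$ over $X_0$, such that some generator in $X\setminus X_0$ has
value $w$.
\end{lemma}

\begin{proof}
Given a generator $g$, introduce new generators $g',g''$ with relators $g'-g$ and
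$g''-g-g'$. The value of $g''$ is twice that of $g$. Repeating this gives
generators with values $2^jg$ for all $g\in X_0$ and $0\le j\le B$. By binary
expansion, $w$ is the value of a signed sum of distinct generators of this kind.
One more relator sets a new generator equal to that sum.
\end{proof}

\begin{definition}
A \emph{gadget with base $p$} consists of a set $Y$ of generators with three
distinct elements $x,y,y'$, a set $F$ of relators in $\Z^Y$, and a set
$U\subseteq Y$ of \emph{options}. An integer $d$ is a \emph{digit} of the gadget
if there is a subset $U_d\subseteq U$, regarded as a set of relators of length
one, such that:
\begin{enumerate}[(1)]
  \item $F$ and $U_d$ together define $Y$ over $\{x,y\}$.
  \item The resulting value of $y'$ is $py+dx$.
\end{enumerate}
The \emph{size} of the gadget is $|Y|$ plus the total length of $F$.
\end{definition}

We want a gadget that has a digit in every residue class modulo $p$, and only
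about $\log p$ options. So a typical subset of the options must be nearly usable,
in the sense that there are $2^{(1-o(1))|U|}$ subsets satisfying the
unimodularity condition~(1). The next lemma supplies them. The matrices and the
recursion in its proof are those of polar codes for the erasure
channel~\cite{arikan}; see~\cite{aw} for a treatment in terms of ranks over a
field. Here we also need to control determinants over $\Z$.

\begin{lemma}
\label{polar}
Let $t=2^h$ with $h\ge1$. For some $\kappa\in[t]$, there are vectors
$v_1,\dots,v_t\in\{0,1\}^\kappa$ such that $(v_b)_{b\in S}$ is a basis of
$\Z^\kappa$ for at least $2^{t-t^{4/5}}$ subsets $S\subseteq[t]$.
\end{lemma}

\begin{proof}
Define $2^h\times2^h$ matrices by
$$G_0=(1),\qquad G_{h+1}=\begin{pmatrix}G_h&0\\G_h&G_h\end{pmatrix}.$$
To each set $S$ of columns of $G_h$ we assign a set $I_h(S)$ of rows. Put
$I_0(S)=S$. A set $S$ of columns of $G_{h+1}$ is a pair $(S_1,S_2)$ of sets of
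columns of $G_h$. Let $I_{h+1}(S)$ consist of the rows $I_h(S_1\cap S_2)$ in the
upper half and the rows $I_h(S_1\cup S_2)$ in the lower half.

We claim that the submatrix $G_h[I_h(S),S]$ is square with determinant $\pm1$,
where the empty matrix has determinant $1$. This is clear for $h=0$. For the
inductive step, subtract column $b$ of the right half from column $b$ of the left
half, for each $b\in S_1\cap S_2$. After reordering columns, the submatrix becomes
$$\begin{pmatrix}
G_h[I_h(S_1\cap S_2),\,S_1\cap S_2]&*\\
0&G_h[I_h(S_1\cup S_2),\,S_1\cup S_2]
\end{pmatrix},$$
which proves the claim.

Next, let $S$ contain each column independently with probability $z$. Let $z_i$
be the probability that $i\in I_h(S)$, and put
$\varphi_h(z)=\sum_i\sqrt{z_i(1-z_i)}$. The definition of $I_{h+1}$ gives
$$\varphi_{h+1}(z)=\varphi_h(z^2)+\varphi_h(2z-z^2).$$
By the Cauchy--Schwarz inequality,
$$\varphi_0(z^2)+\varphi_0(2z-z^2)
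=\varphi_0(z)\Bigl(\sqrt{z(1+z)}+\sqrt{(1-z)(2-z)}\Bigr)\le\sqrt3\,\varphi_0(z).$$
By induction, $\varphi_h(z)\le3^{h/2}\varphi_0(z)$.

Now take $z=1/2$. The binary entropy of $z_i$ is at most $2\sqrt{z_i(1-z_i)}$. By
subadditivity, the entropy of the random set $I_h(S)$ is at most
$2\varphi_h(1/2)\le3^{h/2}\le t^{4/5}$. Consequently, some set $I$ equals
$I_h(S)$ for at least $2^{t-t^{4/5}}$ sets $S$. This number exceeds $1$, so
$I\ne\emptyset$. Take $\kappa=|I|$, and let the $v_b$ be the columns of $G_h$
restricted to the rows in $I$.
\end{proof}

\begin{lemma}
\label{gadget}
Let $t=2^h$ with $h\ge1$. There are a prime $p$ with
$t-t^{4/5}-1\le\log p\le t$, an integer $K=O(t^3)$, and a gadget with base $p$,
such that:
\begin{itemize}
  \item The gadget has $t+2h+2$ options and size at most $K$.
  \item Every residue class modulo $p$ contains a digit $d$ with $|d|\le2^K$.
\end{itemize}
\end{lemma}

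\begin{proof}
Take $v_1,\dots,v_t$ from Lemma~\ref{polar}. By Bertrand's postulate, there are a
prime $p$ in the stated range and a family $\mathcal S$ of exactly $p$ subsets of
$[t]$, each indexing a basis of $\Z^\kappa$.

Choose $f\in\{0,\dots,p-1\}^\kappa$ and $a\in\{0,\dots,p-1\}^t$ independently and
uniformly at random. For $S\in\mathcal S$, let $\lambda^S\in\Z^t$ be the vector
supported on $S$ with $f=\sum_b\lambda^S_bv_b$, and put
$d_S=\sum_b\lambda^S_ba_b$. If $S\ne S'$, there is some $b\in S\setminus S'$. Then
$\lambda^S_b$ is uniform modulo $p$, whereas $\lambda^{S'}_b=0$. So
$\lambda^S\equiv\lambda^{S'}\pmod p$ with probability at most $1/p$. For any $f$
for which this congruence fails, $d_S\equiv d_{S'}\pmod p$ with probability
$1/p$. The expected number of pairs $(S,S')\in\mathcal S^2$ with
$d_S\equiv d_{S'}\pmod p$ is therefore at most $p+p^2\cdot2/p=3p$. Fix $f$ and $a$
with at most $3p$ such pairs. By Cauchy--Schwarz, the $d_S$ lie in at least $p/3$
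residue classes.

A standard averaging argument reaches the other classes. If $A\subseteq\Z/p$
misses a fraction $\gamma$ of the classes, then $A\cup(A+u)$ misses a fraction
$\gamma^2$ on average over $u$. Apply this $h+1$ times. Since
$(2/3)^{2t}<2^{-t}\le1/p$, we find $u_1,\dots,u_{h+1}\in\{0,\dots,p-1\}$ such that
every residue class contains a number
$$d_{S,J}=d_S+\sum_{j\in J}u_j,\qquad S\in\mathcal S,\quad J\subseteq[h+1].$$
Cramer's rule gives $|\lambda_b^S|\le t!\,p$, so
$|d_{S,J}|\le2^{O(t\log t)}$.

Start with the generators
$X_0=\{x,y,z_1,\dots,z_\kappa,z'_1,\dots,z'_{h+1}\}$, and write
$\langle v,z\rangle$ for the linear combination of $z_1,\dots,z_\kappa$ with
coefficient vector $v$. By repeated use of Lemma~\ref{linear}, we obtain relators
$F$ of total length $O(t^3)$ that define a set $Y$ over $X_0$, containing the
following distinct new generators:
\begin{itemize}
  \item For each $b\in[t]$, an option with value $\langle v_b,z\rangle-a_bx$.
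  \item For each $j\in[h+1]$, two options with values $z'_j$ and $z'_j-u_jx$.
  \item A generator $y'$ with value $py+\langle f,z\rangle+\sum_jz'_j$.
\end{itemize}
Given $S$ and $J$, select the options indexed by $b\in S$, those with value
$z'_j-u_jx$ for $j\in J$, and those with value $z'_j$ for $j\notin J$. Their
values, together with $x$ and $y$, form a basis of $\Z^{X_0}$. So $F$ and the
selected options define $Y$ over $\{x,y\}$. Modulo these relators,
$$\langle f,z\rangle=\sum_{b\in S}\lambda_b^S\langle v_b,z\rangle\equiv d_Sx,$$
and hence $y'\equiv py+d_{S,J}x$. Thus every $d_{S,J}$ is a digit.
\end{proof}

We now chain together many copies of a gadget. The underlying presentation of
$\Z/m$ is Horner's rule with the initial generator copied from step to step,
which is used in base $2$ in~\cite{jxll}. The point of the next lemma is that its
relators can be grouped into few batches with few shapes.

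\begin{lemma}
\label{assemble}
Consider a gadget with base $p$, with $T$ options, and of size at most $K$. Let
$q\ge3$ and $q'\ge1$ be integers, and put $s=q'q^2-1$ and $N=sq^3$. Let
$d_1,\dots,d_N$ be digits, let $m_0$ be an integer with $|m_0|\le2^{K+1}$, and
define $m_e=pm_{e-1}+d_e$ for $e\in[N]$. If $m_N\ge2$, then
$$\mu(m_N,2)\le s+Tq^3+O(Kq^2+qq').$$
\end{lemma}

\begin{proof}
Let $Y$, $F$, $U$ be the generators, relators and options of the gadget. We
describe a system with $s$ rounds.

The global names are $\xi$, of width $1$, and $R_1,\dots,R_{q'}$, of width $q$,
together with some auxiliary names of width $1$. List the $s+1$ generators
$R_j[i,l]$ in any order as $\rho_0,\dots,\rho_s$. Using the auxiliary names and
Lemma~\ref{linear}, define a generator $\eta$ over $\{\xi\}$ with value $m_0\xi$.
The set $\B_0$ consists of the relators used for this, and the relators
$\rho_0-\eta$ and $\rho_s$, each as a batch by itself. Their total length is
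$O(K)$.

The local names are $g_j$, of width $q$, for $g\in Y$ and $j\in[q]$, and $A_j$ and
$A'_j$, of width $1$, for $j\in[q']$. For each $\alpha=(i,l,j)\in[q]^3$, the
generators $g^\alpha=g_j[i,l]$ form a copy of $Y$. Order these triples
lexicographically, and let $\alpha_-$ be the first and $\alpha_+$ the last. The
sets $\B_1,\dots,\B_s$ will be drawn from the following batches:
\begin{enumerate}[(i)]
  \item For each relator of $F$ and each $(i,l)$, the batch of its $q$ copies at
  the triples $(i,l,j)$, $j\in[q]$.
  \item Batches that partition the relators $x^{\alpha_-}-\xi$ and
  $$x^{\alpha'}-x^\alpha,\qquad y^{\alpha'}-(y')^\alpha,$$
  where $\alpha\ne\alpha_+$ and $\alpha'$ is the successor of $\alpha$. For each
  $(i,l)$, the relators with $\alpha=(i,l,j)$ and $j<q$ form two batches,
  according to the parity of $j$. Each of the other $2q^2-1$ relators is a batch
  by itself.
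  \item For each $g\in U$ and each $\alpha$, the batch $\{g^\alpha\}$.
  \item For each $(i,l)$, the batches $\{A_j-R_j[i,l]:j\in[q']\}$ and
  $\{A'_j-R_j[i,l]:j\in[q']\}$.
  \item For each $j\in[q']$, the batches $\{y^{\alpha_-}-A_j\}$ and
  $\{A'_j-(y')^{\alpha_+}\}$.
\end{enumerate}
No name is repeated within any of these batches. Since the shape forgets $i$, we
have the following counts:
\begin{center}
\begin{tabular}{l|ccccc}
type & (i) & (ii) & (iii) & (iv) & (v)\\ \hline
number of batches & $O(Kq^2)$ & $O(q^2)$ & $Tq^3$ & $2q^2$ & $2q'$\\
total length of distinct shapes & $O(Kq^2)$ & $O(q^2)$ & $Tq^2$ & $4qq'$ & $4q'$
\end{tabular}
\end{center}
Also $T\le K$, and the widths sum to $O(Kq^2+qq')$. So Lemma~\ref{realize} will
give a poset of the required size.

For $r\in[s]$, let $\B_r$ consist of:
\begin{itemize}
  \item All batches of types (i) and (ii).
  \item For each $e\in[q^3]$, the batches $\{g^\alpha\}$ with $g\in U_d$, where
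  $\alpha$ is the $e$th triple and $d=d_{(r-1)q^3+e}$.
  \item Where $\rho_{r-1}=R_j[i,l]$, the first batch in (iv) for $(i,l)$ and the
  first batch in (v) for $j$.
  \item Where $\rho_r=R_j[i,l]$, the second batch in (iv) for $(i,l)$ and the
  second batch in (v) for $j$.
\end{itemize}

It remains to compute the kernel and cokernel of the relation map $\partial$. In
round $r$, the two batches of type (iv) set each $A_j$ and each $A'_j$ equal to a
global generator. Eliminating these local generators together with their defining
relators changes neither the kernel nor the cokernel. The relators of type (v) in
round $r$ then become
$$y^{\alpha_-}-\rho_{r-1}\qquad\text{and}\qquad\rho_r-(y')^{\alpha_+}.$$

Set aside the relator $\rho_s$. We claim that the other relators define all
remaining generators over $\{\xi\}$. First, $\B_0$ defines the auxiliary
generators and $\rho_0$, which has value $m_0\xi$. Suppose that $\rho_{r-1}$ has
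been defined with value $m_{(r-1)q^3}\,\xi$, and go through the triples of round
$r$ in order. At the $e$th triple $\alpha$, put $e'=(r-1)q^3+e$. Two relators of
type (ii) or (v) define $x^\alpha$ and $y^\alpha$, with values $\xi$ and
$m_{e'-1}\xi$. The copies of $F$ and $U_{d_{e'}}$ then define the other
generators $g^\alpha$, and $(y')^\alpha$ has value
$(pm_{e'-1}+d_{e'})\xi=m_{e'}\xi$. Finally, the relator $\rho_r-(y')^{\alpha_+}$
defines $\rho_r$ with value $m_{rq^3}\,\xi$. This uses each relator of the round
exactly once, so the claim follows by induction.

Modulo these relators, $\rho_s\equiv m_N\xi$. Hence $\ker\partial=0$ and
$\operatorname{coker}\partial\cong\Z/m_N$. By Lemma~\ref{realize}, we obtain a
simply connected order complex whose only nonzero reduced homology group is
$H_2\cong\Z/m_N$. Such a complex is homotopy equivalent to $M(\Z/m_N,2)$; see
\cite[Example~4.34]{hatcher}.
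\end{proof}

Choosing the parameters gives part (a) of Theorem~\ref{main}:

\begin{theorem}
\label{upper}
There is an absolute constant $C$ such that for all $m\ge2$ and $k\ge2$, with
$\nu=\sqrt{\log m}$,
$$\mu(m,k)\le2\nu+C\nu^{39/40}+2(k-2).$$
\end{theorem}

\begin{proof}
Adding two incomparable points above all points of a poset suspends its order
complex, so it suffices to treat $k=2$. By enlarging $C$, we may also assume that
$m$ is large.

Let $t$ be the power of $2$ with $\nu^{1/8}\le t<2\nu^{1/8}$. Take $p$, $K$ and the
gadget from Lemma~\ref{gadget}, and let $T=t+2\log t+2$ be its number of options.
Put
$$q=\bigl\lceil(\nu/\log p)^{1/3}\bigr\rceil,\qquad
q'=\bigl\lceil(\nu+1)/q^2\bigr\rceil,\qquad s=q'q^2-1,\qquad N=sq^3.$$
Then $q=\Theta(\nu^{7/24})$ and $\nu\le s\le\nu+q^2$. Moreover $N\log p\ge\nu^2$,
so $p^N\ge m$.

Set $m_N=m$. For $e=N,\dots,1$, choose a digit $d_e\equiv m_e\pmod p$ with
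$|d_e|\le2^K$, and set $m_{e-1}=(m_e-d_e)/p$. Then
$$|m_0|\le\frac{m}{p^N}+2^K\sum_{e\ge1}p^{-e}\le2^{K+1},$$
so Lemma~\ref{assemble} applies. The terms in its bound are
\begin{align*}
  s&=\nu+O(\nu^{7/12}),\\
  Tq^3&=\frac{T}{\log p}\cdot q^3\log p
       =\bigl(1+O(t^{-1/5})\bigr)\bigl(1+O(q^{-1})\bigr)\,\nu=\nu+O(\nu^{39/40}),\\
  Kq^2+qq'&=O(\nu^{3/8+7/12}+\nu^{17/24})=O(\nu^{23/24}).
\end{align*}
Their sum is $2\nu+O(\nu^{39/40})$.
\end{proof}

\section{Lower bound}

Here we compare Theorem~\ref{upper} with the number of available posets. That
number is known quite precisely:

\begin{theorem}[Kleitman and Rothschild~\cite{kr}]
\label{posets}
The number of partial orders on $[n]$ is $2^{n^2/4+3n/2+O(\log n)}$.
\end{theorem}

This gives part (b) of Theorem~\ref{main}:

\begin{theorem}
\label{lower}
Call $m\ge2$ \emph{exceptional} if $\mu(m,k)\le2\sqrt{\log m}-4$ for some
$k\ge1$. The number of exceptional $m\le M$ is at most
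$M\cdot2^{-(1-o(1))\sqrt{\log M}}$.
\end{theorem}

\begin{proof}
Let $\nu=\sqrt{\log M}$. For each exceptional $m\le M$, choose a poset with at most
$2\nu-4$ points that is a model of some $M(\Z/m,k)$. The homology of this poset
determines $m$, so the chosen posets are pairwise nonisomorphic. For
$n\le2\nu-4$, we have
$$\frac{n^2}{4}+\frac{3n}{2}\le(\nu-2)^2+3(\nu-2)<\nu^2-\nu.$$
By Theorem~\ref{posets}, there are at most $2^{\nu^2-\nu+O(\log\nu)}$ such posets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
A space with $n$ points is homotopy equivalent to a poset with at most $n$ points.
So Theorem~\ref{posets} bounds the number of weak homotopy types by
$2^{n^2/4+O(n)}$.

Conversely, let $n$ be large, and put $\nu=n/2-Cn^{39/40}$ with $C$ from
Theorem~\ref{upper}. For every $m$ with $2\le m\le2^{\nu^2}$, the space
$M(\Z/m,2)$ has a model with at most $n$ points. Adding a point above a single
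minimal element attaches a pendant edge to the order complex, so we may assume
that the model has exactly $n$ points. These models have different homology
groups, and $\nu^2=n^2/4-O(n^{2-1/40})$.
\end{proof}

Finally, some Moore spaces have much smaller models, so Theorem~\ref{lower}
cannot be extended to all large $m$:

\begin{proposition}
\label{exceptions}
There are infinitely many $m$ with $\mu(m,2)=O((\log m)^{2/5})$.
\end{proposition}

\begin{proof}
The generators $x,y,z,y'$ and the relators $z-y$ and $y'-y-z$ form a gadget with
base $2$, no options, and the digit $0$. Apply Lemma~\ref{assemble} with $q'=1$,
$m_0=1$, and all digits zero. For every $q\ge3$, this gives $\mu(m,2)=O(q^2)$,
where $\log m=(q^2-1)q^3$.
\end{proof}

\end{document}
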